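\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ut}{\widetilde u}

\title{\bf A Short Proof of Asymptotic Completeness\\
in the Energy Space for Hartree Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ginibre and Velo on asymptotic
completeness in $H^1$ for the Hartree equation with a radial nonincreasing
potential, in dimension $n\ge3$. A one-particle Morawetz inequality of
Nakanishi provides a time at which the solution is nearly outgoing. The free
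evolution from that time is small, and the local existence theorem then reaches
infinite time in one step. No interaction Morawetz estimate is used. The proof
covers every radial nonincreasing potential in $L^{n/2}+L^{\max(1,n/4)}$, which
includes both limiting exponents left out of the original theorem.
\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q55.

\noindent Key words: Hartree equation, asymptotic completeness, wave operators,
Morawetz inequality.

\section{Introduction.}

We consider the large time behaviour of finite energy solutions of the Hartree
equation
\begin{equation}\label{H}
i\partial_tu=-\tfrac12\Delta u+f(u),\qquad f(u)=u\,(V\star|u|^2),
\end{equation}
for a complex function $u$ on $\R\times\R^n$, $n\ge3$, and a real potential $V$.
Let $U(t)=\exp(it\Delta/2)$ and $\ut(t)=U(-t)u(t)$. Scattering theory in $H^1$
asks two questions, each with a counterpart for negative time.

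\smallskip
{\bf (1) Existence of the wave operators.} Given $u_+\in H^1$, is there a
solution with $\ut(t)\to u_+$ in $H^1$ as $t\to+\infty$? If so, one sets
$\Omega_+u_+=u(0)$.

{\bf (2) Asymptotic completeness.} Is every solution with data in $H^1$ of this
kind?
\smallskip

The first question is perturbative, while the second calls for an a priori
estimate. Ginibre and Velo \cite[Proposition 4.3]{GV00} answered the second for
radial nonincreasing potentials $V\in L^{p_1}+L^{p_2}$ with
\begin{equation}\label{range}
\max(1,n/4)<p_2\le p_1<n/2,
\end{equation}
under a further condition which keeps $V$ from being flat at the origin. They
showed that every finite energy solution has finite Strichartz norms on the
whole time axis, and that $\Omega_\pm$ are bijections of $H^1$ which, like their
inverses, are bounded and continuous. Following Morawetz and Strauss
\cite{MS}, they deduce from the Morawetz inequality that $u$ is small on long
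intervals, then that it tends to zero, and finally that it scatters.

Nakanishi \cite{N1,N2,N3} introduced a Morawetz inequality with the weight
$(t^2+|x|^2)^{1/2}$ and applied it to \eqref{H} in \cite{N2}. By a Sobolev type
inequality it gives a weighted space time bound for a power of $|u|$, which then
replaces the classical Morawetz estimate as the starting point of the scattering
argument. The simplest proof that we know of is the later one of Ginibre and
Velo \cite{GV10}, which does not need the condition at the origin. It rests on
the interaction (two-particle) Morawetz inequality of Colliander, Keel,
Staffilani, Takaoka and Tao \cite{CKSTT}. That inequality has the singular
weight $|x-y|$ and bounds $|u|^2$ in $L^2(\R,\dot H^{(3-n)/2})$. This norm, of
negative order for $n\ge4$, is interpolated with the energy, with exponents
depending on the dimension and on the interaction, and the Strichartz estimates
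are then iterated over a subdivision of the time axis. Visciglia \cite{V}, for
the nonlinear Schr\"odinger equation, and Tarulli and Venkov \cite{TV}, for
nonlocal interactions, combine the interaction inequality with an argument by
contradiction instead.

Here we go back to the one-particle inequality of Nakanishi, but we keep the
information on the phase of $u$ which is lost in passing to $|u|$. Let
$J(t)=x+it\nabla$. The inequality shows that $T^{-1}J(T)u(T)$ is small in
$L^2(|x|\le2KT)$ for suitable large $T$, however large $K$ is. The mass outside
the ball $|x|\le KT$ is small if $K$ and $T$ are large. Since $J$ commutes with
the free equation, these two facts make $U(t-T)u(T)$ small on the \emph{whole}
half line $t\ge T$. This is the hypothesis of the local existence theorem on
$[T,\infty)$, and completeness follows. No two-particle identity, singular
weight, fractional derivative or preliminary decay theorem is needed, and the
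Duhamel integral is never split. All estimates are made with a single Strichartz
pair, whatever the potential.

Most of the ingredients are known. Proposition \ref{morawetz} is Nakanishi's
inequality, a relative of Graf's propagation estimate \cite{Gr}. The sign of the
Hartree term and the bound on the exterior mass are obtained as in
\cite{GV00,GV10}. The use of $J$ in a Sobolev inequality comes from the
pseudoconformal method \cite{GV80}. Proving completeness from outgoing behaviour
along a sequence of times is the idea of Enss \cite{E} in linear scattering. The
closest nonlinear argument known to us is that of Dodson and Murphy \cite{DM}.
They use an interaction Morawetz estimate to select a time after which the free
evolution is small on a long bounded interval, and conclude by a separate
scattering criterion. What we have not found in the literature is Proposition
\ref{key}, the direct passage from the one-particle inequality to smallness on a
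half line.

Our only assumption, in force throughout, is the following.

\medskip\noindent
(H) $V$ is radial and nonincreasing, and $V\in\V:=L^{n/2}+L^{\max(1,n/4)}$.
\medskip

\noindent It implies $V\ge0$. The space $\V$ contains $L^{p_1}+L^{p_2}$ under
\eqref{range}, even with equalities allowed, so that (H) is weaker than the
assumptions of \cite[Proposition 4.3]{GV00}.

Sections 2 and 3 contain standard material, which every proof of the theorem
needs: the Cauchy problem and the conservation laws (Propositions
\ref{local}--\ref{global}), and the wave operators (Propositions \ref{wave} and
\ref{cont}). We include the proofs, so that only the H\"older, Young, Sobolev
and Strichartz inequalities are taken for granted. The proof of completeness is
Section 4, which ends with the main result (Proposition \ref{main}). A reader
familiar with the local theory needs only the statement of Proposition
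\ref{local} and the identities \eqref{mass}, \eqref{mom} before turning to it.

The notation is as follows. We write $\|\cdot\|_s$ for the norm of $L^s(\R^n)$
and $H^1_s$ for the Sobolev space with norm $\|v\|_s+\|\nabla v\|_s$. We fix
\[
r=\frac{2n}{n-1},\qquad \bar r=\frac{2n}{n+1},\qquad 2^\star=\frac{2n}{n-2}.
\]
A pair $(q,s)$ is admissible if $0\le2/q=n/2-n/s<1$; one such pair is $(4,r)$.
Time intervals $I$ are closed in $\R$, and $\bar I$ is the closure of $I$ in
$[-\infty,\infty]$. As in \cite{GV00}, $X^1(I)$ is the set of $u\in C(I,H^1)$
which lie in $L^q(I,H^1_s)$ for all admissible $(q,s)$, and $X^1_{loc}(I)$ is
its local version. A solution on $I$ is a function $u\in X^1_{loc}(I)$ satisfying
\eqref{H}, and we then put $\rho=|u|^2$ and $j=\im(\bar u\nabla u)$. A map is
bounded if it takes bounded sets to bounded sets. Repeated indices $k,l$ are
summed from $1$ to $n$. Constants $C$ depend only on $n$ and $V$.

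\section{The Cauchy problem.}

We treat finite and infinite initial times together, through the equation
\begin{equation}\label{int}
u(t)=U(t)\phi-i\int_{t_0}^tU(t-t')f(u(t'))\,dt',\qquad t_0\in\bar I .
\end{equation}
We use the Strichartz estimates in the following form
\cite[Section 2.3]{C}.

\begin{lemma}\label{str}
Let $t_0\in\bar I$, $\phi\in L^2$, $F\in L^{4/3}(I,L^{\bar r})$ and
$v(t)=U(t)\phi-i\int_{t_0}^tU(t-t')F(t')\,dt'$. Then
$\widetilde v\in C(\bar I,L^2)$, $\widetilde v(t_0)=\phi$, and for admissible
$(q,s)$
\[
\|v\|_{L^q(I,L^s)}\le C_q\big(\|\phi\|_2+\|F\|_{L^{4/3}(I,L^{\bar r})}\big),
\]
with $C_q$ independent of $I$ and $t_0$.
\end{lemma}

We fix radial nonincreasing functions $V_m\in C_0^\infty$ which tend to $V$ in
$\V$. To obtain them, note that $V$ is an increasing limit a.e.\ of finite
positive combinations of characteristic functions of balls centred at $0$. These
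combinations converge in $\V$ by dominated convergence, and it remains to smooth
each characteristic function.

For even $G\in\V$ we define
\[
N_G(v)=\big\|\,|G|\star|v|^2\big\|_n^{1/2},\qquad N=N_V .
\]
This is a seminorm, since $(|G|\star|v|^2)^{1/2}(x)$ is one for each $x$.

\begin{lemma}\label{nl}
(1) For $v\in H^1_r$ and every $\eta>0$,
\begin{equation}\label{N}
N_G(v)^2\le C\|G\|_\V\|v\|_{H^1_r}^2,\qquad
N(v)\le\eta\|v\|_{H^1_r}+C_\eta\|v\|_{2^\star}.
\end{equation}
(2) For every permutation $(a,b,c)$ of $(1,2,3)$,
\begin{equation}\label{tri}
\|v_1\,(G\star(v_2v_3))\|_{\bar r}\le\|v_a\|_r\,N_G(v_b)\,N_G(v_c).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Part (1).} Young's inequality gives $N_G(v)^2\le\|G\|_p\|v\|_s^2$ with
$2/s=1+1/n-1/p$. If $\max(1,n/4)\le p\le n/2$, then $s<\infty$ and
$1/r-1/n\le1/s\le1/r$, so that $H^1_r\subset L^s$. This proves the first
estimate. The value $p=n/3$ corresponds to $s=2^\star$, whence
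\[
N(v)^2\le C\|V-V_m\|_\V\|v\|_{H^1_r}^2+\|V_m\|_{n/3}\|v\|_{2^\star}^2 .
\]
The second estimate follows by taking $m$ large.

{\bf Part (2).} The quantity $B(v,w)=\int|w|^2(|G|\star|v|^2)\,dx$ is symmetric
in $v,w$, and $B(v,w)\le N_G(v)^2\|w\|_r^2$ because $1/n+2/r=1$. The Schwarz
inequality for the measure $|G(x-y)|\,dx\,dy$ gives
\[
\int|v_0v_1|\,(|G|\star|v_2v_3|)\,dx\le B(v_0,v_3)^{1/2}B(v_1,v_2)^{1/2}
\le\|v_0\|_r\,N_G(v_3)\,B(v_1,v_2)^{1/2}.
\]
By duality this proves the cases $a=1,2$. For $a=3$, exchange $v_2$ and $v_3$.
\end{proof}

We work with
\[
Y(I)=L^4(I,H^1_r),\qquad Y'(I)=L^{4/3}(I,H^1_{\bar r}),\qquad
S(I)=L^4(I,L^{2^\star}),
\]
and with the seminorm $\|u\|_{Z(I)}=\|N(u(\cdot))\|_{L^4(I)}$. Both $\|u\|_S$
and $\|u\|_Z$ are at most $C\|u\|_Y$, and
$\|U(\cdot)\phi\|_Y\le C\|\phi\|_{H^1}$. Using the Leibniz rule, then
\eqref{tri} with the differentiated factor (if any) in $L^r$, and then
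H\"older's inequality in time, we get
\begin{align}
\|f(u)\|_{Y'}&\le C\|u\|_Z^2\|u\|_Y,\label{f1}\\
\|f(u)-f(v)\|_{Y'}&\le
C(\|u\|_Z+\|v\|_Z)(\|u\|_Y+\|v\|_Y)\|u-v\|_Y.\label{f2}
\end{align}
In particular $f(u)\in L^1_{loc}(I,L^2)$ for $u\in X^1_{loc}(I)$, since
$H^1_{\bar r}\subset L^2$. For such $u$ and for $t_0\in I$, \eqref{H} is
therefore equivalent to \eqref{int} with $\phi=\ut(t_0)$.

\begin{proposition}\label{local}
For each $A>0$ there is $\delta(A)>0$ such that the following holds for every
interval $I$, bounded or not, and every $t_0\in\bar I$.

(1) If
\begin{equation}\label{small}
\|\phi\|_{H^1}<A,\qquad\|U(\cdot)\phi\|_{S(I)}<\delta(A),
\end{equation}
then \eqref{int} has a solution $u\in X^1(I)$, with $\ut\in C(\bar I,H^1)$. For
each $t\in\bar I$ the map $\phi\mapsto\ut(t)$ is Lipschitz in the $H^1$ norm on
the open set \eqref{small}.

(2) For any $\phi\in H^1$, \eqref{int} has at most one solution in $Y(I)$.
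\end{proposition}

\begin{proof}
{\bf Part (1).} Let $0<\varepsilon\le A$. By \eqref{N},
$\|U(\cdot)\phi\|_Z\le C\eta A+C_\eta\delta\le\varepsilon$ if first $\eta$ and
then $\delta$ are chosen small. On the ball
$\|u-U(\cdot)\phi\|_Y\le\varepsilon$ we then have $\|u\|_Z\le C\varepsilon$ and
$\|u\|_Y\le CA$. By Lemma \ref{str}, \eqref{f1} and \eqref{f2}, the integral
term of \eqref{int} has $Y$ norm at most $C\varepsilon^2A$ and Lipschitz
constant at most $C\varepsilon A$ on that ball. We fix $\varepsilon$ with
$C\varepsilon A\le1/2$ and obtain a fixed point. For two data $\phi,\phi'$ the
same estimate gives $\|u-u'\|_Y\le C\|\phi-\phi'\|_{H^1}+\frac12\|u-u'\|_Y$. The
remaining assertions follow from Lemma \ref{str}.

{\bf Part (2).} Cut $I$ into finitely many intervals on which both solutions are
small in $Y$, and apply Lemma \ref{str} and \eqref{f2} on each in turn, starting
from $t_0$.
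\end{proof}

The energy is $E(u)=\frac12\|\nabla u\|_2^2+P_V(u)$, where
$P_G(u)=\frac12\int\rho\,(G\star\rho)\,dx$. For even $G\in\V$,
\begin{equation}\label{P}
|P_G(u)|\le C\|G\|_\V\|u\|_{H^1}^4,\qquad
\int(\rho+|j|)\,|G\star\nabla\rho|\,dx\le C\|G\|_\V\|u\|_{H^1_r}^4 .
\end{equation}
The first bound comes from $|P_G(u)|\le\|G\|_p\|u\|_s^4$ with $4/s=2-1/p$, for
which $2\le s\le2^\star$. The second comes from Lemma \ref{nl}.

\begin{proposition}\label{cons}
Let $u$ be a solution on a compact interval $I$. Then
\begin{align}
\partial_t\rho&=-\nabla\cdot j,\label{mass}\\
\partial_tj_k&=-\partial_l\re(\partial_k\bar u\,\partial_lu)
+\tfrac14\partial_k\Delta\rho-\rho\,(V\star\partial_k\rho).\label{mom}
\end{align}
These identities can be tested against any smooth function which is bounded
together with its derivatives. Moreover $\|u(t)\|_2$ and $E(u(t))$ are constant.
\end{proposition}

\begin{proof}
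Let $v$ and $F$ be the convolutions in $x$ of $u$ and $f(u)$ with a mollifier.
Then $i\partial_tv=-\frac12\Delta v+F$, and $v$ is absolutely continuous in time
with values in every $H^\sigma$. Differentiating, we find
\begin{align*}
\partial_t|v|^2&=-\nabla\cdot\im(\bar v\nabla v)+2\im(\bar vF),\\
\partial_t\im(\bar v\partial_kv)&=-\partial_l\re(\partial_k\bar v\,\partial_lv)
+\tfrac14\partial_k\Delta|v|^2+\re(\bar F\partial_kv-\bar v\partial_kF),\\
\partial_t\tfrac12\|\nabla v\|_2^2&=\int\im(\nabla\bar v\cdot\nabla F)\,dx .
\end{align*}
When the mollifier is removed, $v\to u$ in $C(I,H^1)\cap Y(I)$ and $F\to f(u)$
in $Y'(I)$. Hence the quadratic expressions in $v,\nabla v$ converge in
$C(I,L^1)$, and the three expressions containing $F$ converge in
$L^1(I\times\R^n)$, to $0$, $-\rho\,(V\star\partial_k\rho)$ and
$-j\cdot(V\star\nabla\rho)$ respectively. This gives \eqref{mass} and
\eqref{mom} in the stated sense, hence the conservation of $\|u\|_2$, and also
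\[
\Big[\tfrac12\|\nabla u\|_2^2\Big]_{t_1}^{t_2}
=-\int_{t_1}^{t_2}\!\!\int j\cdot(V\star\nabla\rho)\,dx\,dt .
\]
By \eqref{mass},
$[P_G(u)]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int j\cdot(G\star\nabla\rho)\,dx\,dt$
for $G=V_m$, and then for $G=V$ by \eqref{P}. Thus $E$ is constant.
\end{proof}

\begin{proposition}\label{global}
Data in $H^1$, prescribed at any finite time, determine a unique solution
$u\in X^1_{loc}(\R)$, and this solution is bounded in $H^1$.
\end{proposition}

\begin{proof}
Since $V\ge0$, the conservation laws give an a priori bound
$\|u(t)\|_{H^1}<A$. By Sobolev's inequality,
\begin{equation}\label{short}
\|U(\cdot)\phi\|_{S(I)}\le C|I|^{1/4}\|\phi\|_{H^1}.
\end{equation}
Proposition \ref{local} can therefore be iterated on intervals of fixed length.
\end{proof}

\section{Scattering theory I. The wave operators.}

If $u$ is a solution, so is $\bar u(-t)$. It is therefore enough to discuss
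positive times.

\begin{proposition}\label{wave}
(1) Let $u$ be a global solution which belongs to $X^1(\R^+)$. Then
$u_+=\lim_{t\to\infty}\ut(t)$ exists in $H^1$, and
\begin{equation}\label{inf}
\|u_+\|_2=\|u(0)\|_2,\qquad
\|\nabla u_+\|_2^2=\|\nabla u(0)\|_2^2+2P_V(u(0)).
\end{equation}
(2) Each $u_+\in H^1$ arises from exactly one such solution. Thus
$\Omega_+:u_+\mapsto u(0)$ is an injection of $H^1$ into itself, whose range
consists of the data of the solutions lying in $X^1(\R^+)$.
\end{proposition}

\begin{proof}
{\bf Part (1).} By \eqref{f1} and Lemma \ref{str}, the limit exists and $u$
solves \eqref{int} with $t_0=\infty$ and $\phi=u_+$. The function
$2P_V(u(t))\le N(u(t))^2\|u(t)\|_r^2$ is integrable on $\R^+$, so it tends to
zero along a sequence of times going to infinity. The conservation laws along
that sequence give \eqref{inf}.

{\bf Part (2).} Let $A>\|u_+\|_{H^1}$. Since $U(\cdot)u_+\in S(\R)$, condition
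\eqref{small} holds for $\phi=u_+$ and $I=[T,\infty)$ with $T$ large. Apply
Proposition \ref{local} with $t_0=\infty$, and extend the solution to $\R$ by
Proposition \ref{global}. Uniqueness is contained in the same two propositions.
\end{proof}

\begin{proposition}\label{cont}
The map $\Omega_+$ and its inverse, defined on the range of $\Omega_+$, are
bounded and continuous in the $H^1$ norm.
\end{proposition}

\begin{proof}
Boundedness follows from \eqref{inf} and $0\le P_V(v)\le C\|v\|_{H^1}^4$. For
continuity, let $u$ and $u_+$ be as above and let $A>\sup_t\|u(t)\|_{H^1}$.
Since $\ut(T)\to u_+$, we can choose $T$ such that both $u_+$ and $\ut(T)$
satisfy \eqref{small} on $[T,\infty)$. By Proposition \ref{local}, the maps
$u_+\mapsto\ut(T)$ and $\ut(T)\mapsto u_+$ are Lipschitz near these two points.
By \eqref{short} and finitely many further applications of that proposition, the
maps $\ut(T)\mapsto u(0)$ and $u(0)\mapsto\ut(T)$ are locally Lipschitz as well.
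It remains to compose.
\end{proof}

\section{Scattering theory II. Completeness.}

We have to show that every global solution belongs to $X^1(\R^+)$. By
Proposition \ref{local}, it suffices to find one time $T$ for which
$U(\cdot-T)u(T)$ is small in $S([T,\infty))$. We begin with a linear estimate of
that norm in terms of the operator
\[
J(t)=x+it\nabla=U(t)\,x\,U(-t).
\]

\begin{lemma}\label{free}
Let $T>0$ and $v\in H^1$. Then
\begin{equation}\label{fr}
\|U(\cdot-T)v\|_{S([T,\infty))}^2\le
C\|v\|_2\,\min\big(\|\nabla v\|_2,\ T^{-1}\|J(T)v\|_2\big),
\end{equation}
where the last norm may be infinite.
\end{lemma}

\begin{proof}
Let $\psi(t)=U(t-T)v$. We have
$\nabla|\psi|^2=2\re(\bar\psi\nabla\psi)=2t^{-1}\im(\bar\psi J\psi)$. For
$t\ge T$, the Sobolev and H\"older inequalities give
\[
\|\psi\|_{2^\star}^2=\big\||\psi|^2\big\|_{n/(n-2)}
\le C\big\|\nabla|\psi|^2\big\|_{n/(n-1)}
\le C\|\psi\|_r\min\big(\|\nabla\psi\|_r,\ T^{-1}\|J\psi\|_r\big).
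\]
Take the $L^2$ norm in time and apply Lemma \ref{str} to the three free
solutions $\psi$, $\nabla\psi$ and $J(t)\psi(t)=U(t-T)J(T)v$.
\end{proof}

In the next two propositions, $u$ is a global solution and
$A>\sup_t\|u(t)\|_{H^1}$. The first is Nakanishi's inequality. It is the only
place where the monotonicity of $V$ matters.

\begin{proposition}\label{morawetz}
Let $h(t,x)=(t^2+|x|^2)^{1/2}$. Then
\begin{equation}\label{mor}
\int_1^\infty\!\!\int h^{-3}\,|J(t)u|^2\,dx\,dt\le CA^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $t\ge1$ all derivatives of $h$ of positive order are bounded. Put
\[
M(t)=\int(\rho\,\partial_th+j\cdot\nabla h)\,dx,
\]
so that $|M|\le CA^2$. Write $h_{kl}=\partial_k\partial_lh$. By \eqref{mass} and
\eqref{mom}, $M$ is locally absolutely continuous and
\begin{equation}\label{M}
M'=\int Q\,dx-\frac14\int\rho\,\Delta^2h\,dx
-\int\rho\,\nabla h\cdot(V\star\nabla\rho)\,dx,
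\end{equation}
where
\[
Q=\rho\,\partial_t^2h+2j\cdot\nabla\partial_th
+h_{kl}\re(\partial_k\bar u\,\partial_lu).
\]
Since $h$ is homogeneous of degree one in $(t,x)$, we have
$t\,\partial_t\partial_kh=-h_{kl}x_l$ and $t^2\partial_t^2h=h_{kl}x_kx_l$. The
smallest eigenvalue of the matrix $h_{kl}=h^{-1}\delta_{kl}-h^{-3}x_kx_l$ is
$t^2h^{-3}$. Therefore
\[
Q=t^{-2}h_{kl}\re\big(\overline{J_ku}\,J_lu\big)\ge h^{-3}|Ju|^2 .
\]
By homogeneity again, $|\Delta^2h|\le Ch^{-3}\le Ct^{-3}$.

The last term of \eqref{M}, taken with its sign, is nonnegative. By \eqref{P} it
is enough to check this with $V_m$ in place of $V$. As $\nabla V_m$ is odd, the
term then equals
\[
-\frac12\iint\rho(x)\rho(y)\,\big(\nabla h(t,x)-\nabla h(t,y)\big)
\cdot\nabla V_m(x-y)\,dx\,dy .
\]
This is nonnegative because $-\nabla V_m(x-y)$ is a nonnegative multiple of
$x-y$ and $h$ is convex in $x$. We conclude that
$\int h^{-3}|Ju|^2dx\le M'+CA^2t^{-3}$, and \eqref{mor} follows by integration.
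\end{proof}

\begin{proposition}\label{key}
$\displaystyle\liminf_{T\to\infty}\|U(\cdot-T)u(T)\|_{S([T,\infty))}=0$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi:\R^n\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for
$|x|\ge2$. For $K,T\ge1$ write
\[
u(T)=v+w,\qquad v=\chi\big(x/(KT)\big)\,u(T).
\]
Both $v$ and $w$ have $H^1$ norm at most $CA$. Testing \eqref{mass} on $[0,T]$
against $(1-\chi(x/(KT)))^2$, whose gradient is at most $C/(KT)$, we get
\begin{equation}\label{w}
\|w\|_2^2\le\int_{|x|\ge KT}|u(0)|^2\,dx+CA^2/K .
\end{equation}
By the Leibniz rule,
\begin{equation}\label{v}
T^{-1}\|J(T)v\|_2\le e(T)+CA/T,\qquad
e(T):=T^{-1}\|J(T)u(T)\|_{L^2(|x|\le2KT)} .
\end{equation}
Apply \eqref{fr} to $v$ with the second entry of the minimum, and to $w$ with
the first. In view of \eqref{v}, this gives
\begin{equation}\label{sum}
\|U(\cdot-T)u(T)\|_{S([T,\infty))}^2\le CA\big(e(T)+A/T+\|w\|_2\big).
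\end{equation}
Keep $K$ fixed. Since $h(T,x)\le3KT$ for $|x|\le2KT$, \eqref{mor} implies
$\int_1^\infty e(T)^2\,dT/T<\infty$, so that $\liminf_{T\to\infty}e(T)=0$. By
\eqref{w}, the lower limit of \eqref{sum} as $T\to\infty$ is at most
$CA^2K^{-1/2}$. The left hand side of \eqref{sum} does not depend on $K$, and we
let $K\to\infty$.
\end{proof}

The theorem of Ginibre and Velo follows, under the weaker assumption (H).

\begin{proposition}\label{main}
Let $n\ge3$ and let $V\in L^{n/2}+L^{\max(1,n/4)}$ be radial and nonincreasing.

(1) Every solution $u\in X^1_{loc}(\R)$ of \eqref{H} belongs to $X^1(\R)$.

(2) The wave operators $\Omega_\pm$ are bijections of $H^1$ onto $H^1$, and
$\Omega_\pm$ and $\Omega_\pm^{-1}$ are bounded and continuous.
\end{proposition}

\begin{proof}
{\bf Part (1).} By Proposition \ref{global} we can fix
$A>\sup_t\|u(t)\|_{H^1}$. By Proposition \ref{key} there is $T$ such that
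$\phi=\ut(T)$ satisfies \eqref{small} on $[T,\infty)$. Proposition \ref{local}
with $t_0=T$ provides a solution in $X^1([T,\infty))$, which equals $u$ by
uniqueness on compact intervals. Hence $u\in X^1(\R^+)$. Applying this also to
$\bar u(-t)$ gives $u\in X^1(\R)$.

{\bf Part (2).} By Part (1) and Propositions \ref{global} and \ref{wave}, the
injections $\Omega_\pm$ are onto. The rest is Proposition \ref{cont}.
\end{proof}

\begin{remark}
Through \eqref{w}, the time $T$ depends on the spatial tail of $u(0)$. As in
\cite{GV00}, the proof therefore gives no bound for the global Strichartz norms
in terms of $\|u(0)\|_{H^1}$ alone. That additional information is available
from the interaction Morawetz method in the range \eqref{range}. Note also that
the scale critical potentials $|x|^{-2}$ and $|x|^{-4}$ do not satisfy (H). They
are treated by much heavier methods; see for instance \cite{MMRZ,MXZ}.
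\end{remark}

\end{document}
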